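\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\gamma^{\mathrm{ID}}}
\newcommand{\G}{\mathcal{G}(\delta,\Delta)}
\newcommand{\cS}{\mathcal{S}}

\title{Sharp bounds for identifying codes in spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code is a set of vertices on which the closed neighborhoods of a graph have nonempty and distinct traces. Foucaud, Perarnau and Serra proved that, in a graph with $n$ vertices, large maximum degree $\Delta$ and minimum degree $\delta\geq 66\log\Delta$, one can delete at most $83n\log\Delta$ edges and obtain an identifying code of size at most $134n\log\Delta/\delta$.

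We find the asymptotically optimal form of this theorem. Let $r=\delta-\log_2\Delta$. Assuming only that $r\to\infty$, which is necessary to guarantee a code of size $o(n)$, we obtain a code of size at most
$$(1+o(1))\max\left\{\frac{2\log\delta}{\delta},\frac{\log r}{r}\right\}n\;.$$
This is best possible for all such $\delta$ and $\Delta$, including the leading constant. We also determine, up to a factor $1+o(1)$, the number of deletions needed to guarantee a code of this size. As consequences, we settle a question of the same authors and obtain a sharp bound on the watching number in terms of the minimum degree alone.
\end{abstract}

\section{Introduction}

Removing edges from a graph can make its vertices easier to tell apart. This raises two quantitative problems: how small an identifying code can be reached in this way, and how many edges have to be removed? This paper solves both asymptotically in terms of the minimum and maximum degree.

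Identifying codes go back to Karpovsky, Chakrabarty and Levitin~\cite{KCL}, who used them to locate faults in networks. Their study in spanning subgraphs is due to Foucaud, Perarnau and Serra~\cite{FPS}.

Graphs are finite and simple, $n$ is the order of the graph $G$, and $\log$ is the natural logarithm. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\gamma(G)$ for the domination number. Distinct vertices with the same closed neighborhood are \emph{twins}. For integers $1\le\delta\le\Delta$, let $\G$ be the class of graphs all of whose degrees lie in $[\delta,\Delta]$.

\begin{definition}
A set $C\subseteq V(G)$ is an \emph{identifying code} if the sets $N[v]\cap C$, $v\in V(G)$, are nonempty and pairwise distinct. Its least possible size is $\M(G)$, with $\M(G)=\infty$ if $G$ has twins.
\end{definition}

Minimum degree $\delta$ forces $\gamma(G)\le(1+o(1))n\log\delta/\delta$, see~\cite{AS}, and this is sharp even for regular graphs~\cite{A90,AW}. No such bound holds for $\M$, as complete bipartite graphs show. Dense random graphs, however, have codes of logarithmic size~\cite{FMMRS}. By deleting edges at random, Foucaud, Perarnau and Serra~\cite{FPS} showed that if $\Delta\to\infty$ and $\delta\ge66\log\Delta$, then some $F\subseteq E(G)$ satisfies
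\begin{equation}\label{eq:FPS}
|F|\le83n\log\Delta\qquad\text{and}\qquad\M(G\setminus F)\le134\,\frac{n\log\Delta}{\delta}\;.
\end{equation}
They proved that both orders of magnitude are right when $\Delta$ is polynomial in $\delta$, and asked whether $\log\Delta$ can be replaced by $O(\log\delta)$ in both places in general. Later, Bousquet, Deschamps, Lehtil\"a and Parreau~\cite{BDLP} obtained the bound $O(n\log\delta/\delta)$ for locating-dominating sets in the best spanning subgraph, again for $\Delta$ polynomial in $\delta$.

\textbf{Results and structure of the paper.} Let $h(x)=-x\log x-(1-x)\log(1-x)$, and let $h^{-1}:[0,\log2]\to[0,1/2]$ be the inverse of its increasing branch. For real $k>0$ and $1\le m\le2^k$, put
$$\tau(k,m)=k\,h^{-1}\!\left(\frac{\log m}{k}\right).$$
Roughly, this is the radius of a Hamming ball with $m$ points in $\{0,1\}^k$. Our bounds involve
$$r=\delta-\log_2\Delta,\qquad
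\rho=\max\left\{\frac{2\log\delta}{\delta},\frac{\log r}{r}\right\},\qquad
\phi=\max\{\beta\log\delta,\ \tau(\delta,\Delta)\},$$
where $\beta=2h^{-1}(1/2)=0.399\ldots$, so that $\beta\log\delta=\tau(2\log\delta,\delta)$. Unless stated otherwise, asymptotic notation refers to $r\to\infty$ (hence $\delta\to\infty$) and is uniform in all other parameters. Section~\ref{sec:main} contains the proof of our main result.

\begin{theorem}\label{thm:main}
If $r\to\infty$, then every $G\in\G$ has a set of edges $F$ such that
$$|F|\le(1+o(1))\,\phi n\qquad\text{and}\qquad\M(G\setminus F)\le(1+o(1))\,\rho n\;.$$
\end{theorem}

If $\Delta\le2^{\delta/2}$, and so in the whole range of~\eqref{eq:FPS}, the code has size at most $(2+o(1))n\log\delta/\delta$, with no dependence on $\Delta$. As for the edges, $h(x)\ge2x\log2$ on $[0,1/2]$ gives $\phi\le\frac12\log_2\Delta<0.73\log\Delta$. Often $\phi$ is much smaller, since $h^{-1}(y)=\Theta(y/\log(1/y))$ yields
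\begin{equation}\label{eq:tau}
\tau(\delta,\Delta)=\Theta\left(\frac{\log\Delta}{\log(\delta/\log\Delta)}\right).
\end{equation}

In Section~\ref{sec:tight} we show that neither leading constant can be lowered anywhere in the range.

\begin{theorem}\label{thm:lower}
Let $r\to\infty$.
\begin{itemize}
\item[(i)] There are arbitrarily large $G\in\G$ with $\M(G\setminus F)\ge(1-o(1))\rho n$ for every $F\subseteq E(G)$.
\item[(ii)] There are arbitrarily large $G\in\G$ for which $\M(G\setminus F)\le(1+o(1))\rho n$ implies $|F|\ge(1-o(1))\phi n$.
\end{itemize}
\end{theorem}

We also show there that codes of linear size may be unavoidable when $r$ is bounded above. In Section~\ref{sec:cons} we deduce that the question of~\cite{FPS} has a positive answer exactly when $\log\Delta=O(\log^2\delta)$, and we treat watching systems and orientations. Section~\ref{sec:final} collects some remarks.

\textbf{Methods.} As in~\cite{FPS}, we start from a random set of vertices, which we repair in the manner of the classical domination bound~\cite{AS}. We use neither random edge deletions nor the local lemma. Instead, as in~\cite{BDLP}, each vertex outside the code receives its own subset of its code neighbors. To reach the sharp constant, we enlarge the code according to a potential function until Hall's theorem supplies these subsets. We make the subsets small using the compression idea of Auger, Charon, Hudry and Lobstein~\cite{ACHL}. The result is a very sparse subgraph with a small code. A shifting argument, in the spirit of the proofs of the Sauer--Shelah lemma by Alon~\cite{A83} and Frankl~\cite{F83}, then turns it into a subgraph that misses few edges.

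\section{Main theorem}\label{sec:main}

\subsection{Tools and lemmas}

We abbreviate ``with probability $1-o(1)$'' to w.h.p. We use the Chernoff bound $\Pr(Z\le(1-\eps)\E Z)\le e^{-\eps^2\E Z/2}$ for a sum $Z$ of independent Bernoulli variables~\cite{AS}, and the following standard form of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $(\cS_v)_{v\in U}$ be finitely many nonempty finite families. If $\sum_{v:\,S\in\cS_v}1/|\cS_v|\le1$ for every $S$, then one can choose pairwise distinct members $S_v\in\cS_v$.
\end{lemma}
\begin{proof}
For $U'\subseteq U$ we have $|U'|=\sum_{v\in U'}\sum_{S\in\cS_v}1/|\cS_v|\le|\bigcup_{v\in U'}\cS_v|$, which is Hall's condition.
\end{proof}

\begin{definition}
Let $C\subseteq V(G)$. A \emph{$C$-labelling} assigns to the vertices $v\notin C$ pairwise distinct sets $S_v\subseteq N(v)\cap C$ with $|S_v|\ge2$.
\end{definition}

Given a $C$-labelling, keeping only the edges $vx$ with $x\in S_v$ makes $C$ an identifying code. The next lemma says that we can instead \emph{delete} about that many edges.

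\begin{lemma}\label{lem:shift}
For every $C$-labelling there is a set $F\subseteq E(G)$ with $|F|\le2|C|+\sum_{v\notin C}|S_v|$ such that $C$ is an identifying code of $G\setminus F$.
\end{lemma}
\begin{proof}
Write $C=\{x_1,\dots,x_m\}$ and $C^i=\{x_1,\dots,x_i\}$. We first build a spanning subgraph $J$ of $G[C]$, missing at most $m$ edges, such that no $J[C^i]$ has twins. Given $J[C^{i-1}]$, add $x_i$ with all its edges to $C^{i-1}$. If $x_i$ now has a twin $y$, delete $x_iy$. After this deletion every neighbor of $x_i$ is adjacent to $y$ while $x_i$ is not, so $x_i$ has no twin. Vertices of $C^{i-1}$ cannot become twins of each other.

Add a dummy isolated vertex, not in $C$, with empty label. Put $I_v=S_v$ for $v\notin C$ and $I_x=\{x\}$ for $x\in C$. In round $i=1,\dots,m$ we decide anew which of these sets contain $x_i$. We maintain that the sets are pairwise distinct, that $I_v\subseteq N(v)$ for $v\notin C$, and that after round $i$
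\begin{equation}\label{eq:inv}
I_x=\{x\}\cup\left(N_J(x)\cap C^i\right)\qquad\text{for all }x\in C.
\end{equation}
At the start of round $i$, call two vertices a \emph{pair} if their sets differ exactly in $x_i$. The pairs are disjoint, and only the two sets of a pair can become equal in this round. In each pair one set contains $x_i$, so there are at most $1+|\{v:x_i\in S_v\}|$ pairs.

Update the sets of code vertices according to~\eqref{eq:inv}; this never removes an element. If $v\notin C$ is in no pair, put $x_i$ in $I_v$ whenever $vx_i\in E(G)$. There are three kinds of pairs.
\begin{itemize}
\item If neither vertex is in $C$, leave both sets unchanged.
\item Suppose the pair consists of $x\in C$ and $v\notin C$. If $I_x$ gains $x_i$, remove $x_i$ from $I_v$. Otherwise leave $I_v$ unchanged.
\item If both vertices are in $C$, their sets stay distinct. Indeed, by~\eqref{eq:inv}, equality would force both vertices to lie in $C^i$ and to be twins in $J[C^i]$.
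\end{itemize}
The three properties are preserved. Moreover, a neighbor $v\notin C$ of $x_i$ ends with $x_i\notin I_v$ only if it is in a pair, and this happens for at most one vertex of each pair.

Let $F$ consist of $E(G[C])\setminus E(J)$ and the edges $vx$ with $v\notin C$ and $x\in C\setminus I_v$ at the end. Then $|F|\le m+(m+\sum|S_v|)$. In $G\setminus F$ the trace of $N[v]$ on $C$ is $I_v$ for every $v$. These traces are distinct, and they are nonempty because they differ from that of the dummy vertex.
\end{proof}

We also need some routine estimates on $\tau$. Write $\binom{k}{\le j}=\sum_{i\le j}\binom ki$.

\begin{lemma}\label{lem:ent}
\begin{itemize}
\item[(i)] The average size of $m$ distinct subsets of a $k$-element set is at least $\tau(k,m)$.
\item[(ii)] If $k'=(1+o(1))k$ and $m'=m^{1+o(1)}$, then $\tau(k',m')=(1+o(1))\tau(k,m)$ whenever both are defined.
\item[(iii)] Let $k\to\infty$, $m\le2^k$ and $\log k=o(\log m)$, and let $k'=(1+o(1))k$ be an integer. If $\binom{k'}{\le j}\le m^{1+o(1)}$ and $\binom{k'}{\le j}<2^{k'-1}$, then $j\le(1+o(1))\tau(k,m)$.
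\end{itemize}
\end{lemma}
\begin{proof}
If the average size in (i) is $xk$, then subadditivity of entropy and concavity of $h$ give $\log m\le kh(x)$. This proves (i).

For fixed $\eps>0$, the ratio $h((1+\eps)x)/h(x)$ is continuous and exceeds $1$ on $(0,1/(2+2\eps)]$, and it tends to $1+\eps$ as $x\to0$. It is therefore bounded away from $1$. Thus, for $x,x'\in[0,1/2]$,
\begin{equation}\label{eq:cont}
h(x')\le(1+o(1))h(x)\quad\Longrightarrow\quad x'\le(1+o(1))x\;,
\end{equation}
which gives (ii). In (iii), the last assumption forces $j\le k'/2$. Since $\binom{k'}{j}\ge e^{k'h(j/k')}/(k'+1)$, we get $h(j/k')\le(1+o(1))(\log m)/k$, and~\eqref{eq:cont} applies.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are four steps.
\begin{enumerate}
\item We choose a random set $C_0$ and isolate a small set $X$ of vertices that it serves badly.
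\item We extend $C_0$ greedily to a set $C_1$, and take $C=C_1\cup X$.
\item We show that a $C$-labelling exists.
\item We bound the total size of a minimal labelling and apply Lemma~\ref{lem:shift}.
\end{enumerate}

Put $\ell=\log\delta$ and $K=\sqrt\ell$. We may assume $\log\Delta\ge\ell^{3/2}$: by~\eqref{eq:tau}, raising a smaller $\Delta$ to $\lceil\exp(\ell^{3/2})\rceil$ changes neither $\rho$ nor $\phi$ for large $\delta$, and preserves $r\to\infty$.

For each vertex $v$ fix $A_v\subseteq N(v)$ with $|A_v|=\delta$. Let $D(x)=|\{v:x\in A_v\}|$, so that $D(x)\le\Delta$ and $\sum_xD(x)=\delta n$. Call $x$ \emph{heavy} if $D(x)\ge\delta^2$, and \emph{light} otherwise. Let $L_v$ be the set of light vertices of $A_v$, and $a(v)=\delta-|L_v|$ the number of heavy ones. Partition $V(G)$ into
$$V_1=\{v:a(v)\ge\log_2\Delta+4\},\quad V_2=\{v:3\ell\le a(v)<\log_2\Delta+4\},\quad V_3=\{v:a(v)<3\ell\}.$$

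\textbf{Step 1. The random set and the exceptional vertices}

Let $\xi_x$, $x\in V(G)$, be independent and uniform in $[0,1]$, and define
$$C_0=\{x:\xi_x\le\rho+D(x)/\delta^2\},\qquad R=\{x:\xi_x\le2\ell/\delta\}\subseteq C_0\;.$$
All heavy vertices lie in $C_0$. We have $\E|C_0|\le\rho n+n/\delta=(1+o(1))\rho n$. The variance is at most the mean and $\rho n\ge2\ell\to\infty$, so w.h.p.\ $|C_0|\le(1+o(1))\rho n$.

Let $X$ be the set of vertices $v$ satisfying one of the following:
\begin{itemize}
\item[(X1)] $v\in V_2$ and $L_v\cap C_0=\emptyset$;
\item[(X2)] $v\in V_3$ and $|L_v\cap R|<\ell/5$;
\item[(X3)] $v\in V_3$ and some vertex $u$ has $|L_u\cap L_v|\le\delta/K$ and $|L_u\cap L_v\cap R|\ge\ell/10$.
\end{itemize}
For $v\in V_2$ we have $|L_v|>r-4$, so (X1) has probability at most $e^{-\rho(r-4)}=O(1/r)$. For $v\in V_3$ we have $|L_v|>\delta-3\ell$, so (X2) has probability at most
$$e^{\ell/5}\,\E e^{-|L_v\cap R|}\le\exp\left(\frac\ell5-\left(1-\frac1e\right)\frac{2\ell}{\delta}(\delta-3\ell)\right)=O(\delta^{-1.06})\;.$$
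At most $\delta^3$ vertices $u$ have $L_u\cap L_v\ne\emptyset$. With $j=\lceil\ell/10\rceil$, the probability of (X3) is thus at most
$$\delta^3\left(\frac{e\delta}{Kj}\cdot\frac{2\ell}{\delta}\right)^j\le\delta^3\left(\frac{20e}{K}\right)^{\ell/10}=o(1/\delta)\;.$$
Hence $\E|X|=O(n/r)=o(\rho n)$, and by Markov's inequality w.h.p.\ $|X|=o(\rho n)$.

\textbf{Step 2. Completing the code}

For $B\subseteq V(G)$ let $\Phi(B)=\sum_{v\in V_3}2^{-|L_v\cap B|}$. Since $R\subseteq C_0$,
$$\E\Phi(C_0)\le n\left(1-\frac\ell\delta\right)^{\delta-3\ell}\le\frac{2n}{\delta}\;.$$
Starting from $C_0$, add vertices one at a time for as long as some addition lowers $\Phi$ by more than $1/(16K)$. Let $C_1$ be the final set, and put $\mu(v)=2^{-|L_v\cap C_1|}$. Adding a new vertex $x$ halves the terms with $x\in L_v$, so
\begin{equation}\label{eq:load}
\sum_{v\in V_3:\,x\in L_v}\mu(v)\le\frac1{8K}\qquad\text{for all }x\notin C_1\;.
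\end{equation}
We added at most $16K\Phi(C_0)$ vertices, a quantity with expectation at most $32Kn/\delta=o(\rho n)$. Therefore $C=C_1\cup X$ w.h.p.\ satisfies
\begin{equation}\label{eq:size}
|C|\le(1+o(1))\rho n\;.
\end{equation}

\textbf{Step 3. Finding a labelling}

We show that, for every outcome of the random choices, there is a $C$-labelling with $S_v\subseteq A_v$ for all $v\notin C$. We begin with $V_3$. For $v\in V_3\setminus C$ let
$$\cS_v=\{S\subseteq L_v\cap C_1:|S\cap R|\ge\ell/10\}\;.$$
As (X2) fails, each subset of $L_v\cap C_1$ or its complement in $L_v\cap C_1$ belongs to $\cS_v$. Hence $1/|\cS_v|\le2\mu(v)$.

Fix $v\in V_3\setminus C$ and $S\in\cS_v$, and let $U=\{u\in V_3\setminus C:S\in\cS_u\}$. Since $S$ contains a light vertex, $|U|\le\delta^2$. The vertices $u\in U$ with $|L_u\cap C_1|\ge\delta/(2K)$ therefore have total $\mu$-weight at most $\delta^22^{-\delta/(2K)}\le1/4$. Let $U'$ consist of the other vertices of $U$. For $u\in U'$ we have $S\subseteq L_u\cap L_v$, and (X3) fails for $v$, so $|L_u\cap L_v|>\delta/K$. Thus $L_u$ contains at least $\delta/(2K)$ vertices of $L_v\setminus C_1$. By~\eqref{eq:load},
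$$\sum_{u\in U'}\mu(u)\le\frac{2K}{\delta}\sum_{x\in L_v\setminus C_1}\ \sum_{u\in V_3:\,x\in L_u}\mu(u)\le\frac{2K}{\delta}\cdot\delta\cdot\frac1{8K}=\frac14\;.$$
So $\sum_{u\in U}1/|\cS_u|\le1$, and Lemma~\ref{lem:hall} gives distinct labels, of size at least $\ell/10\ge2$, to the vertices of $V_3\setminus C$.

Next, every $v\in(V_1\cup V_2)\setminus C$ has a vertex $x_v\in A_v\cap C$ with
\begin{equation}\label{eq:anchor}
2^{|A_v\cap C|}\ge2^{a(v)}\ge16D(x_v)\;.
\end{equation}
If $v\in V_1$, any heavy vertex of $A_v$ will do. If $v\in V_2$, take $x_v\in L_v\cap C_0$, which is possible as (X1) fails, and use $2^{3\ell}=\delta^{3\log2}\ge16\delta^2$. We label these vertices one by one. At least $8D(x_v)-1$ subsets of $A_v\cap C$ contain $x_v$ and have size at least two. At most $D(x_v)-1$ of them are labels of other vertices, so one is available for $v$.

\textbf{Step 4. Counting the deleted edges}

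Among the $C$-labellings with $S_v\subseteq A_v$ for all $v\notin C$, take one minimizing $\sum|S_v|$, and put $j_v=|S_v|-2$. Let $x\in A_v\cap C$. By minimality, every set $T\cup\{x\}$ with $T\subseteq(A_v\cap C)\setminus\{x\}$ and $1\le|T|\le j_v$ is the label of another vertex. At most $D(x)-1$ other labels contain $x$, so
\begin{equation}\label{eq:ball}
\binom{k}{\le j_v}\le D(x)\qquad\text{for all }x\in A_v\cap C\text{ and integers }0\le k<|A_v\cap C|\;.
\end{equation}
Taking $k=j_v$ gives $j_v\le\log_2D(x)$. In view of~\eqref{eq:tau}, we obtain the crude bounds
\begin{equation}\label{eq:crude}
j_v\le\log_2\Delta=O(\ell\phi)\ \text{ always},\qquad j_v\le3\ell=O(\phi)\ \text{ if }L_v\cap C_0\ne\emptyset\;.
\end{equation}

Suppose first that $v\notin C$ has $|L_v|\le\delta/K$. Then $v\in V_1\cup V_2$ and $k'=|A_v\cap C|-1=(1-o(1))\delta$. By~\eqref{eq:anchor} and~\eqref{eq:ball}, $\binom{k'}{\le j_v}\le\min\{\Delta,2^{k'-3}\}$. As $\log\delta=o(\log\Delta)$, Lemma~\ref{lem:ent}(iii) gives $j_v\le(1+o(1))\tau(\delta,\Delta)$.

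Now let $V^*=\{v:|L_v|>\delta/K\}$. For $v\in V^*$,
\begin{equation}\label{eq:miss}
\Pr(L_v\cap C_0=\emptyset)\le e^{-\rho\delta/K}\le e^{-2\sqrt\ell}=o(1/\ell)\;.
\end{equation}
Put $k_0=\lfloor2\ell-\ell^{2/3}\rfloor$, and call $v\in V^*$ \emph{typical} if one of the following holds:
\begin{itemize}
\item[(T1)] $|A_v\cap C_0|>k_0$, and some $x\in A_v\cap C_0$ has $D(x)\le\delta\ell^2$;
\item[(T2)] $|A_v\cap C_0|>\ell^2/3$, and $L_v\cap C_0\ne\emptyset$.
\end{itemize}
Each $v\in V^*$ is typical with probability $1-o(1)$. Indeed, if at least $\delta/2$ vertices $x\in A_v$ have $D(x)\le\delta\ell^2$, then $C_0$ misses all of them with probability at most $1/\delta$. Since $\E|A_v\cap C_0|\ge2\ell$, the Chernoff bound shows that (T1) holds w.h.p. Otherwise, at least $\delta/2$ vertices of $A_v$ each lie in $C_0$ with probability at least $\ell^2/\delta$. Then (T2) holds w.h.p.\ by the Chernoff bound and~\eqref{eq:miss}.

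Let $v\notin C$ be typical. Under (T1), inequality~\eqref{eq:ball} gives $\binom{k_0}{\le j_v}\le\delta\ell^2<2^{k_0-1}$, where we used $2\log2>1$. By Lemma~\ref{lem:ent}(iii), $j_v\le(1+o(1))\tau(2\ell,\delta)=(\beta+o(1))\ell$. Under (T2) we have $j_v\le3\ell$, so~\eqref{eq:ball} and $\binom kj\ge(k/j)^j$ give $(\ell/10)^{j_v}\le\delta^2$. Hence $j_v=o(\ell)$.

Thus $j_v\le(1+o(1))\phi$ unless $v$ is an atypical vertex of $V^*$. By Markov's inequality and~\eqref{eq:miss}, w.h.p.\ there are $o(n)$ atypical vertices, and $o(n/\ell)$ of them have $L_v\cap C_0=\emptyset$. By~\eqref{eq:crude}, they contribute $o(\phi n)$ to $\sum j_v$. Fix an outcome for which this and~\eqref{eq:size} hold. By Lemma~\ref{lem:shift}, $C$ is an identifying code of $G\setminus F$ for some $F$ with
$$|F|\le2|C|+\sum_{v\notin C}(j_v+2)=2n+\sum_{v\notin C}j_v\le(1+o(1))\phi n\;,$$
as required.
\end{proof}

\section{Asymptotic optimality of Theorem~\ref{thm:main}}\label{sec:tight}

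We first prove Theorem~\ref{thm:lower}, and then examine the condition $r\to\infty$. We continue to write $\ell=\log\delta$.

\subsection{On the size of the code}

Each term in $\rho$ has its own extremal construction, and both use the same random graph. For large $d$, let $q=\lceil\log d\rceil$ and $M=(q+1)d$. Let $\Gamma_d$ be the random bipartite graph with two sides of size $M$, in which edges appear independently with probability $1/q$. The existence of regular graphs with domination number as large as in the next lemma is known~\cite{AW}; we give a proof for the model that we need.

\begin{lemma}\label{lem:random}
Fix $0<\eps<1$ and let $d\to\infty$. W.h.p.\ $\Gamma_d$ has a $d$-regular spanning subgraph, and $\gamma(\Gamma_d)>2(1-\eps)q\log d$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, the subgraph exists if $e(Y,Z)\ge d(|Y|+|Z|-M)$ for all sets $Y,Z$ on opposite sides. Since $|Y||Z|\ge M(|Y|+|Z|-M)$, it is enough that $e(Y,Z)\ge|Y||Z|/(q+1)$ whenever $|Y|+|Z|>M$. There are at most $2(M+1)^{2y}$ such pairs with $y=|Y|\le|Z|$. For each, $\E e(Y,Z)\ge yd/2$, so the inequality fails with probability at most $\exp(-yd/(4(q+1)^2))$ by the Chernoff bound. The union bound over all $y\ge1$ gives $o(1)$.

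A set of at most $2(1-\eps)q\log d$ vertices has at most $(1-\eps)q\log d$ of them on one side. At least $d$ vertices of the other side lie outside the set. Each is undominated, independently, with probability at least $(1-1/q)^{(1-\eps)q\log d}=d^{-1+\eps-o(1)}$. So the set dominates with probability at most $\exp(-d^{\eps-o(1)})$, and there are only $\exp(O(\log^3d))$ such sets.
\end{proof}

A clique of order $\delta+1$ needs about $\log_2\delta\approx1.44\log\delta$ code vertices, while domination alone accounts for the constant $1$. A suitable combination of the two obstructions gives the constant $2$.

\begin{proposition}\label{prop:two}
As $\delta\to\infty$, there is a $\delta$-regular graph $G$ such that every spanning subgraph $H$ satisfies $\M(H)\ge(2-o(1))n\log\delta/\delta$.
\end{proposition}
\begin{proof}
Fix $0<\eps<1$. Put $t=\lceil2^\ell\rceil$ and $d=\lceil\delta/t\rceil=(1+o(1))\delta^{1-\log2}$, and let $W=\lfloor2(1-\eps)q\ell\rfloor=O(\ell^2)$.

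\begin{claim}
W.h.p., for every assignment of nonnegative integer weights with sum at most $W$ to one side of $\Gamma_d$, some vertex on the other side has a neighborhood of weight at most $(1-\eps/2)\ell$.
\end{claim}
\begin{proof}
Fix a nonzero assignment, with support of size $m\le W$. Put $\lambda=m/q\le2(1-\eps)\ell$ and $y=\lfloor\lambda/2\rfloor$. A given vertex $v$ on the other side has exactly $y$ neighbors in the support with probability
\begin{align*}
\binom myq^{-y}\left(1-\frac1q\right)^{m-y}
&\ge\frac{(2y)^y}{y!}\left(1-\frac1{2q}\right)^y\left(1-\frac1q\right)^m\\
&=\exp\left(-(1-\log2)\frac\lambda2-o(\ell)\right)\ \ge\ d^{-1+\eps-o(1)}\;,
\end{align*}
by $m\ge2qy$ and Stirling's formula. Given this event, these neighbors form a uniform $y$-subset of the support. Their expected weight is at most $yW/m\le(1-\eps)\ell$. By Markov's inequality, their weight is at most $(1-\eps/2)\ell$ with conditional probability at least $\eps/2$. The $M\ge d$ choices of $v$ behave independently, so all fail with probability at most $\exp(-d^{\eps-o(1)})$. There are at most $2(M+1)^W=\exp(O(\ell^3))$ assignments.
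\end{proof}

Fix an outcome of $\Gamma_d$ satisfying the claim and Lemma~\ref{lem:random}. Replace each vertex by an independent set of size $t$, its \emph{class}, and each edge by a complete bipartite graph. The result has a $dt$-regular bipartite spanning subgraph, which is a union of perfect matchings. Since $dt\ge\delta$, it has a $\delta$-regular spanning subgraph $G$, of order $n=2Mt=(2+o(1))q\delta$.

Suppose that a spanning subgraph of $G$ has an identifying code $C$ with $|C|\le2W$. Weight each vertex of $\Gamma_d$ by the number of code vertices in its class. One side has weight at most $W$, so the neighborhood of some class contains at most $(1-\eps/2)\ell$ code vertices. The vertices of this class outside $C$ have distinct traces on those code vertices, so there are at most $2^{(1-\eps/2)\ell}\le t/2$ of them. Hence $|C|\ge t/2>2W$, a contradiction. As $2W=(2-2\eps-o(1))n\ell/\delta$ and $\eps$ is arbitrary, the result follows.
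\end{proof}

For the second construction, let $0\le a\le\delta$, and let $Q$ be a $(\delta-a)$-regular graph whose order $s$ is divisible by $\Delta$. Split $V(Q)$ into groups of size $\Delta$, and join each group completely to its own set of $a$ new vertices. The resulting graph $Q^{+a}$ belongs to $\G$ and has order $s(1+a/\Delta)$.

\begin{observation}\label{obs:join}
If $C$ is an identifying code of a spanning subgraph of $Q^{+a}$, then $C\cap V(Q)$ dominates all but at most $2^as/\Delta$ vertices of $Q$.
\end{observation}

Indeed, the undominated vertices of a group have distinct traces on the $a$ new vertices joined to that group.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
If $\rho=2\ell/\delta$, use Proposition~\ref{prop:two}. Otherwise, let $a=\lfloor\log_2(\Delta/r)\rfloor$ and $d=\delta-a=(1+o(1))r$. By Lemma~\ref{lem:random}, after taking disjoint copies, there is a $d$-regular graph $Q$ of order $s$ divisible by $\Delta$ with $\gamma(Q)\ge(1-o(1))s\log r/r$. The graph $Q^{+a}$ has order $n=(1+o(1))s$. By Observation~\ref{obs:join}, an identifying code $C$ of any of its spanning subgraphs satisfies $\gamma(Q)\le|C|+s/r$. Hence $|C|\ge(1-o(1))n\log r/r$. In both cases, disjoint copies give arbitrarily large examples.
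\end{proof}

\subsection{On the number of deleted edges}

Disjoint cliques were used in~\cite{FPS} to show that $\Omega(n\log\delta)$ deletions may be needed. Part (i) below finds the constant in that example.

\begin{proposition}\label{prop:edges}
Let $\delta\to\infty$, and let $C$ be an identifying code of $G\setminus F$.
\begin{itemize}
\item[(i)] If $G$ consists of $s$ disjoint copies of $K_{\delta+1}$ and $|C|\le(2+o(1))n\ell/\delta$, then $|F|\ge(\beta-o(1))n\ell$.
\item[(ii)] If $G$ consists of $s$ disjoint copies of $K_{\delta,\Delta}$, where $\delta^2\le\Delta\le2^\delta$, and $|C|=o(n)$, then $|F|\ge(1-o(1))n\,\tau(\delta,\Delta)$.
\end{itemize}
\end{proposition}
\begin{proof}
For $v\notin C$ let $T_v=\{x\in C:vx\in F\}$, so that $\sum_{v\notin C}|T_v|\le|F|$. Vertices outside $C$ that have the same code neighbors in $G$ must have distinct sets $T_v$.

(i) All but $o(s)$ cliques contain at most $\sqrt\delta$ code vertices. Choose one vertex $v\notin C$ from each such clique, and take the union of their sets $T_v$. Different choices give different subsets of $C$. There are $e^{(1+o(1))s\ell}$ choices, and the average size of the union is at most $|F|/(\delta-\sqrt\delta)$. Regard $C$ as a subset of a set of size $(2+o(1))s\ell$. By Lemma~\ref{lem:ent}(i) and (ii), the average is at least $(1-o(1))\tau(2s\ell,e^{s\ell})=(\beta-o(1))s\ell$.

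(ii) All but $o(s)$ copies contain $o(\Delta)$ code vertices. In each such copy, the larger side provides $(1-o(1))\Delta$ distinct subsets $T_v$ of the smaller side. By Lemma~\ref{lem:ent}(i) and (ii), their average size is at least $(1-o(1))\tau(\delta,\Delta)$. Finally, $n=(1+o(1))s\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
If $\tau(\delta,\Delta)\le\beta\ell$, then~\eqref{eq:tau} gives $\Delta\le2^{\delta/2}$. So $\rho=2\ell/\delta$, and Proposition~\ref{prop:edges}(i) applies. Otherwise~\eqref{eq:tau} gives $\Delta\ge\delta^2$, and Proposition~\ref{prop:edges}(ii) applies because $\rho=o(1)$.
\end{proof}

\subsection{On the hypothesis}

An example in~\cite{FPS} shows that sublinear codes cannot be guaranteed when $\delta=\frac12\log_2\Delta$. Together with Theorem~\ref{thm:main}, the next result shows that they can be guaranteed if and only if $r\to\infty$.

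\begin{proposition}\label{prop:hyp}
For all $1\le\delta\le\Delta$ with $\Delta\ge2$, there are arbitrarily large $G\in\G$ such that every spanning subgraph $H$ satisfies
$$\M(H)\ge\frac{n}{4(\max\{r,0\}+3)}\;.$$
\end{proposition}
\begin{proof}
Let $a=\min\{\delta,\lfloor\log_2\Delta\rfloor-1\}$ and $d=\delta-a\le\max\{r,0\}+2$. Take $G=Q^{+a}$, where $Q$ is a disjoint union of copies of $K_{d+1}$ with order $s$ divisible by $\Delta$. Then $n\le2s$. By Observation~\ref{obs:join}, the code vertices in $Q$ dominate at least $s/2$ vertices of $Q$, so there are at least $s/(2d+2)$ of them.
\end{proof}

\section{Consequences of the results}\label{sec:cons}

\subsection{The question of Foucaud, Perarnau and Serra}

The closing question of~\cite{FPS} asks for a set $F$ with $|F|=O(n\log\delta)$ and $\M(G\setminus F)=O(n\log\delta/\delta)$. Their example with $\delta=\frac12\log_2\Delta$ already shows that some restriction on $\Delta$ is needed. We can now give the exact one.

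\begin{corollary}
Let $\delta\to\infty$ and $\Delta=\Delta(\delta)\ge\delta$. A set $F$ with $\M(G\setminus F)=O(n\log\delta/\delta)$ exists for all $G\in\G$ if and only if $r\ge c\delta$ for some constant $c>0$ and all large $\delta$. Such a set with $|F|=O(n\log\delta)$ exists for all $G\in\G$ if and only if $\log\Delta=O(\log^2\delta)$.
\end{corollary}
\begin{proof}
Both conditions are sufficient by Theorem~\ref{thm:main} and~\eqref{eq:tau}. If the first fails, then along a subsequence either $r$ is bounded above, or $r\to\infty$ with $r=o(\delta)$. Proposition~\ref{prop:hyp} or Theorem~\ref{thm:lower}(i), respectively, then excludes the required code. If the first holds but the second fails, then $\tau(\delta,\Delta)/\log\delta\to\infty$ along a subsequence by~\eqref{eq:tau}, and we apply Proposition~\ref{prop:edges}(ii).
\end{proof}

\subsection{Watching systems}

A \emph{watcher} placed at a vertex $x$ observes a chosen subset of $N[x]$, and several watchers may share a vertex. They form a \emph{watching system} if the sets of watchers observing the vertices are nonempty and pairwise distinct. Let $w(G)$ be the least size of such a system. Auger et al.~\cite{ACHL} proved $w(G)\le\gamma(G)\lceil\log_2(\Delta+2)\rceil$, and~\cite{FPS} gives $w(G)\le134n\log\Delta/\delta$ under the hypotheses of~\eqref{eq:FPS}. The potential function of Step~2 yields a sharp bound with no condition on $\Delta$.

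\begin{theorem}
Every graph of minimum degree $\delta$ satisfies
$$w(G)\le\frac{2\,(1+\log(2\delta+2))}{\delta+1}\,n\;.$$
As $\delta\to\infty$, there are $\delta$-regular graphs with $w(G)\ge(2-o(1))n\log\delta/\delta$.
\end{theorem}
\begin{proof}
For a placement of $m$ watchers, let $k_v$ be the number of watchers in $N[v]$, and put $\Psi=m+4\sum_v2^{-k_v}$. Placing an independent Poisson number of watchers with mean $p=2\log(2\delta+2)/(\delta+1)$ at each vertex gives
$$\E\Psi\le pn+4ne^{-p(\delta+1)/2}=pn+\frac{2n}{\delta+1}\;,$$
which is the stated bound. Take a placement minimizing $\Psi$. An extra watcher at $x$ does not lower $\Psi$, so $\sum_{v\in N[x]}2^{-k_v}\le1/2$ for every $x$. In particular, $k_v\ge1$ for all $v$. Let $\cS_v$ be the family of nonempty sets of watchers placed in $N[v]$, so that $1/|\cS_v|\le2\cdot2^{-k_v}$. A set containing a watcher placed at $x$ lies in $\cS_v$ only if $v\in N[x]$. Lemma~\ref{lem:hall} thus gives distinct sets $S_v\in\cS_v$. Let $v$ be observed by exactly the watchers in $S_v$. Then $w(G)\le m\le\Psi$.

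For the lower bound, take the graph of Proposition~\ref{prop:two} and suppose that $w(G)\le2W$. Weight each vertex of $\Gamma_d$ by the number of watchers in its class. By the claim, the neighborhood of some class carries at most $(1-\eps/2)\ell$ watchers. The class is independent, so at most $2^{(1-\eps/2)\ell}\le t/2$ of its vertices carry no watcher. This again contradicts $t/2>2W$.
\end{proof}

\subsection{Location-domination in the best orientation}

A set $C$ is \emph{locating-dominating} if the traces $N(v)\cap C$, $v\notin C$, are nonempty and distinct. In an oriented graph one uses in-neighborhoods. Let $\vec\gamma_{LD}(G)$ be the least size of such a set over all orientations of $G$. By~\cite{BDLP}, this equals the least size of a locating-dominating set over all spanning subgraphs of $G$. Identifying codes are locating-dominating, and the proof of Theorem~\ref{thm:lower}(i) compares only vertices outside the code. We obtain the following sharp form of the bound in~\cite{BDLP}.

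\begin{corollary}
As $r\to\infty$, the supremum of $\vec\gamma_{LD}(G)/n$ over $G\in\G$ is $(1+o(1))\rho$.
\end{corollary}

\section{Concluding remarks and open questions}\label{sec:final}

\textbf{1.} The proof of~\eqref{eq:FPS} is not constructive, as its authors point out. The proof of Theorem~\ref{thm:main} gives a randomized polynomial-time algorithm that succeeds w.h.p. Steps 1 and 2 and Lemma~\ref{lem:shift} are explicit. In Step~3, cutting each family with more than $n$ members down to $n$ members preserves Hall's condition, so a bipartite matching algorithm applies. Step~4 uses only that no single label can be replaced by a smaller unused one. This can be achieved by repeated replacements, each found by trying at most $n$ sets per vertex in order of size.

\medskip
\textbf{2.} When $r$ is bounded, we have determined the worst-case code size only up to a constant factor. The graphs $Q^{+a}$ suggest that the exact constant depends on extremal domination problems for fixed degree.

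\medskip
\textbf{3.} The two parts of Theorem~\ref{thm:lower} use different graphs, and allowing a larger code may save deletions. It would be interesting to know the whole trade-off.

\begin{question}
Given $\rho<p<1$, what is the least $f$ such that every $G\in\G$ has a set $F$ of at most $fn$ edges with $\M(G\setminus F)\le pn$?
\end{question}

\end{document}
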